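# The Capelli identity and a sharp form of permanental dominance

Claude

*Autonomous unpublished manuscript*

Let $A$ be a positive semidefinite Hermitian matrix of order $n$. Lieb conjectured that its normalized generalized matrix functions do not exceed $\operatorname{per}A$. We consider the matrix functions of positive definite functions on the symmetric group which alternate on blocks of size at least $\ell$. For them the permanent can be replaced by the much smaller $k$-permanent
$$P_k(A)=\sum_{\sigma\in S_n}k^{\,c(\sigma)-n}\,a_{1\sigma(1)}\cdots a_{n\sigma(n)},$$
where $c(\sigma)$ is the number of cycles of $\sigma$. For every $\ell\ge25$ we find the largest admissible $k$ with an error of at most two. Put
$$\kappa_\ell=\frac1{(\ell+1)^{1/\ell}-1}\,\sim\,\frac{\ell}{\log\ell}\,.$$
The inequality holds for all $n$ if $k\le\kappa_\ell-2$, and fails if $k>\kappa_\ell$. In particular, the normalized immanant of a partition $\lambda$ is dominated by $P_k$ with $k$ of order $(n/\lambda_1)/\log(n/\lambda_1)$, once $n/\lambda_1\ge25$. The proof combines the classical Capelli identity with a two-sided capacity estimate for $P_k$ which is exact on diagonal matrices. See Theorems 3.2 and 3.4 and Corollary 3.5.

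## §1. Matrix functions and the $k$-permanents

In this introductory section we define the objects of our study and recall the earlier results. Inner products are antilinear in the first argument. We always write $A$ as the Gram matrix $a_{ij}=\langle v_i,v_j\rangle$ of vectors in a finite-dimensional Hermitian space $V$. Its principal submatrix on a set $C$ is denoted by $A_C$. For a function $\varphi$ on $S_n$ put
$$d_\varphi(A)=\sum_{\sigma\in S_n}\varphi(\sigma)\,a_{1\sigma(1)}\cdots a_{n\sigma(n)}.$$
We also write $d_\varphi(v_1,\dots,v_n)$ for this number.

Let $\chi$ be an irreducible character of a subgroup $G\subset S_n$. Extend $\chi/\chi(1)$ by zero to $S_n$, and denote its matrix function by $\bar d_\chi$. If $G=S_n$ and $\chi$ corresponds to a partition $\lambda$, we get the normalized *immanant* $\bar d_\lambda$. Sums of immanants are the leading terms of the higher Capelli elements of $\mathrm U(\mathfrak{gl}_N)$, see [O] and [N, §1]. Here the connection runs the other way: the eigenvalues of a Capelli element will yield inequalities for immanants.

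The following result is due to Lieb [L].

**Theorem 1.1.** *If $\{1,\dots,n\}$ is the disjoint union of $C$ and $D$, then $\operatorname{per}A\ge\operatorname{per}A_C\cdot\operatorname{per}A_D\ge0$.*

In the same paper Lieb conjectured that $\bar d_\chi(A)\le\operatorname{per}A$ for all $G$ and $\chi$. The history is surveyed in [Wa]. For immanants, the work of Pate and others covered $n\le13$, and Li [Li] reached $n\le15$. The conjecture for all ordinary immanants is the subject of the recent preprint [X1]. We do not use these results. Our question is how far the bound $\operatorname{per}A=P_1(A)$ can be lowered.

Up to normalization, the functions $P_k$ are the $\alpha$-permanents of Vere-Jones [V]. They equal $a_{11}\cdots a_{nn}$ on diagonal matrices, and tend to this product as $k\to\infty$. They can be exponentially smaller than the permanent. For example, let $J_2$ be the $2\times2$ matrix of ones. On the direct sum of $n/2$ copies of $J_2$ we have $P_k=(1+1/k)^{n/2}$.

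**Lemma 1.2.** *For positive integers $k,k'$ we have $P_{kk'}(A)\le P_k(A)$. Further,*
$$P_k(A)=\mathbb E\,\prod_{i=1}^n\frac{\|Z_i\|^2}{k}\,,\tag{1.1}$$
*where $Z_i$ are the rows of an $n\times k$ matrix whose columns are independent centred complex Gaussian vectors with covariance $A$.*

*Proof.* There are $k^{c(\sigma)}$ colourings of $\{1,\dots,n\}$ in $k$ colours which are preserved by $\sigma$. So $P_k(A)$ is the average, over all colourings, of the product of $\operatorname{per}A_C$ over the colour classes $C$. Merge $kk'$ colours in groups of $k'$ and apply Theorem 1.1 to get the inequality. Expanding the product in (1.1) and using the Wick formula gives the same average. $\square$

Call a function $\varphi$ on $S_n$ *$\ell$-alternating* if both of the following hold.

- We have $\varphi(\sigma)=\langle\sigma w,w\rangle$ for a unit vector $w$ in a finite-dimensional unitary $S_n$-module.
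- The set $\{1,\dots,n\}$ splits into blocks of size at least $\ell$ so that $\tau w=-w$ for every transposition $\tau$ within a block.

Such a function need not be central. An example is the diagonal matrix element of the column tableau of any Young diagram whose columns have length at least $\ell$. For general positive definite functions even domination by the permanent is false, because the permanent-on-top conjecture of Soules fails [S].

**Proposition 1.3.** *(a) Suppose that $G$ contains a Young subgroup $H$ with all blocks of size at least $\ell$, and that $\chi|_H$ contains the sign character. Then $\bar d_\chi$ is an average of functions $d_\varphi$ with $\ell$-alternating $\varphi$.*

*(b) The same is true of $\bar d_\lambda$ whenever $\lambda_1\le n/\ell$.*

*Proof.* Take a unit $H$-alternating vector $w$ in the $G$-module with character $\bar\chi$. Regard it as a vector of the induced $S_n$-module. The corresponding function $\varphi$ is $\ell$-alternating and vanishes outside $G$. Its conjugates by elements of $G$ have the same properties. By the Schur lemma their average equals $\chi/\chi(1)$ on $G$. This proves (a).

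For (b), let $\mu$ be the partition of $n$ into $\lambda_1$ parts which differ by at most one. All its parts are at least $\ell$. The conjugate partition $\lambda'$ has $\lambda_1$ parts, so it dominates $\mu$. Hence the Kostka number $K_{\lambda'\mu}$ is positive. This number is the multiplicity of the sign character of $S_\mu$ in the irreducible module labelled by $\lambda$. $\square$

We will compare $d_\varphi$ with $P_k$ through an intermediate function. For real $m>0$ put
$$\gamma_m=\frac{m^m}{(m+1)^{m+1}}=\max_{0\le t\le1}\,t(1-t)^m,\tag{1.2}$$
$$Q_m(A)=\inf\ \frac{\gamma_m^{\,n}}{y_1\cdots y_n}\,\det\Bigl(1-\sum_{i=1}^ny_i\,v_iv_i^*\Bigr)^{-m}.\tag{1.3}$$
The infimum is over all positive $y_1,\dots,y_n$ such that $\sum y_iv_iv_i^*<1$.

Let $D=\operatorname{diag}(y_1,\dots,y_n)$. The constraint reads $D^{1/2}AD^{1/2}<1$, and the determinant in (1.3) is $\det(1-D^{1/2}AD^{1/2})$. So $Q_m$ depends only on $A$, and $Q_m(A)\le Q_m(A')$ if $A\le A'$. For diagonal $A$ we get $Q_m(A)=a_{11}\cdots a_{nn}$. When one vector $v_i$ is multiplied by $t>0$, each of $d_\varphi,P_k,Q_m$ is multiplied by $t^2$.

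The infimum (1.3) is a capacity in the sense of Gurvits [G]. The induction in §2 is modelled on his proof of the van der Waerden conjecture, although our inequality goes in the opposite direction. Gaussian integrals and the Jensen inequality were used to bound permanents from below in [AGOS], [AE] and [X2]. In particular, [AE] works with a log-determinant program closely related to $Q_1$. We need a lower bound which loses nothing at diagonal matrices and is asymptotically sharp in $k$. For that purpose §3 uses a non-Gaussian trial measure.

## §2. The Capelli element and the upper bound

Let $U$ be a Hermitian space with an orthonormal basis $e_1,\dots,e_N$. Equip the symmetric algebra $\mathrm S(V\otimes U)$ with the Fischer inner product. Different degrees are orthogonal, and
$$\langle x_1\cdots x_n,\,x'_1\cdots x'_n\rangle=\operatorname{per}\,[\langle x_i,x'_j\rangle],\qquad x_i,x'_j\in V\otimes U.$$
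Let $\sigma\in S_n$ act on $U^{\otimes n}$ by moving the $i$-th factor to the position $\sigma(i)$. To a tensor $w=\sum w_{s_1\dots s_n}e_{s_1}\otimes\cdots\otimes e_{s_n}$ attach the polynomial
$$f(v_1,\dots,v_n\,|\,w)=\sum_{s_1,\dots,s_n}w_{s_1\dots s_n}\,(v_1\otimes e_{s_1})\cdots(v_n\otimes e_{s_n}).$$
By the definition of the inner product,
$$\|f(v_1,\dots,v_n\,|\,w)\|^2=\sum_{\sigma\in S_n}\langle\sigma w,w\rangle\,a_{1\sigma(1)}\cdots a_{n\sigma(n)}.\tag{2.1}$$
A cyclic unitary $S_n$-module embeds isometrically into the regular one, and hence into $U^{\otimes n}$ with $N=n$. So $d_\varphi$ has the form (2.1) for every $\ell$-alternating $\varphi$. In particular, it is non-negative.

Fix a subspace $E\subset V$ with an orthonormal basis $\varepsilon_1,\dots,\varepsilon_l$, and put $x_{is}=\varepsilon_i\otimes e_s$. The adjoint of multiplication by $x_{is}$ is the derivation $\partial_{is}$. The Lie algebra $\mathfrak{gl}_l=\mathfrak{gl}(E)$ acts on $\mathrm S(V\otimes U)$ by the operators $E_{ij}=\sum_sx_{is}\partial_{js}$. Its isotypic components are pairwise orthogonal, and so are its weight spaces.

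For an $l$-element subset $K\subset\{1,\dots,N\}$ let $\Delta_K$ be the minor of $[x_{is}]$ with the columns $K$. We use the Capelli identity [C] in the following form, see also [HU].

**Theorem 2.1.** *We have*
$$\sum_K\Delta_K(x)\,\Delta_K(\partial)=\operatorname{cdet}\,[\,E_{ij}+(l-j)\,\delta_{ij}\,].$$
*The column determinant on the right is central in $\mathrm U(\mathfrak{gl}_l)$. On the irreducible module of highest weight $\nu$ it acts by $\prod_{i=1}^l(\nu_i+l-i)$.*

The numbers $\kappa_\ell$ arise from the next estimate of this eigenvalue. They increase with $\ell$, because $\log(\ell+1)/\ell$ decreases.

**Lemma 2.2.** *Let $\tau$ be a partition with at most $l$ parts. Let $\mu$ be any weight of the irreducible $\mathfrak{gl}_l$-module of highest weight $\tau$. If $0<\kappa\le\kappa_l$, then*
$$\frac1{l!}\prod_{i=1}^l(\tau_i+l-i+1)\le\prod_{i=1}^l\Bigl(1+\frac{\mu_i}\kappa\Bigr).$$

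*Proof.* If $t\ge t'$ and $j\ge j'$, then $(t+j)(t'+j')\le(t+j')(t'+j)$. Hence, among the rearrangements $j_1,\dots,j_l$ of $1,\dots,l$, the decreasing one minimizes $\prod(\tau_i+j_i)$. Take the geometric mean over all rearrangements. We find that the left hand side is at most $\eta(\tau_1)\cdots\eta(\tau_l)$, where
$$\eta(t)=\prod_{j=1}^l\Bigl(1+\frac tj\Bigr)^{1/l}.$$
This geometric mean of affine functions is concave for $t\ge0$. Also $\eta(0)=1$ and $\eta(1)=1+1/\kappa_l$. Therefore $\eta(t)\le1+t/\kappa$ for every non-negative integer $t$.

Finally, $\mu$ lies in the convex hull of the rearrangements of $\tau$. The function $\sum\log(1+t_i/\kappa)$ is symmetric and concave, so its value at $\tau$ does not exceed its value at $\mu$. $\square$

We can now remove one block, at the price of stretching the remaining vectors along its span. Let $\varphi$ be $\ell$-alternating. Renumber the indices so that $C=\{p+1,\dots,n\}$ is a block, of size $l=n-p\ge\ell$. The restriction $\varphi'$ of $\varphi$ to $S_p$ is again $\ell$-alternating.

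If $v_{p+1},\dots,v_n$ are linearly dependent, then $d_\varphi(A)=0$ by (2.1). Otherwise let $E$ be their span, with any orthonormal basis $\varepsilon_1,\dots,\varepsilon_l$.

**Proposition 2.3.** *Let $0<\kappa\le\kappa_\ell$ and $r_1,\dots,r_l\ge0$. Put $q_i=r_i/(1+r_i)$. Define an operator $B$ on $V$ by*
$$B\,\varepsilon_i=e^{(1-q_i)/\kappa}\,\varepsilon_i,\qquad B=1\ \text{ on }E^\perp.$$
*Then*
$$d_\varphi(v_1,\dots,v_n)\le\det A_C\cdot\prod_{i=1}^l(1+r_i)\,e^{-q_i}\cdot d_{\varphi'}(B^{1/2}v_1,\dots,B^{1/2}v_p).\tag{2.2}$$
*The same inequality holds with $P_k$ in place of both $d_\varphi$ and $d_{\varphi'}$, when $l=1$, $C=\{n\}$ and $\kappa=k$.*

*Proof.* Realize $\varphi$ by a tensor $w\in U^{\otimes n}$. Let $\omega_K\in U^{\otimes l}$ be the antisymmetrization of the tensor product of the vectors $e_s$ with $s\in K$, normalized to have length one. Then $w=\sum_Kw_K\otimes\omega_K$ with $w_K\in U^{\otimes p}$. Put $f_K=f(v_1,\dots,v_p\,|\,w_K)$. We have $\varphi'(\sigma)=\sum_K\langle\sigma w_K,w_K\rangle$ and
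$$f(v_1,\dots,v_n\,|\,w)=\frac c{\sqrt{l!}}\,\sum_K\Delta_Kf_K,\qquad|c|^2=\det A_C.$$

Consider the operator $M$ which takes a family of polynomials $(g_K)$ to $\sum\Delta_Kg_K$. Each $\Delta_K$ spans a $\mathfrak{gl}_l$-module of weight $(1^l)$. So $M$ maps the isotypic component of type $\tau$ to that of type $\tau+(1^l)$. The operator $MM^*$ is the left hand side of the Capelli identity. Hence the squared norm of $M$ on the component of type $\tau$ is at most $\prod(\tau_i+l-i+1)$.

Decompose every $f_K$ into isotypic components, and then into weight vectors. Write $f_K^\mu$ for the whole component of $f_K$ of weight $\mu$. By orthogonality and Lemma 2.2,
$$d_\varphi(v_1,\dots,v_n)\le\det A_C\,\sum_{K,\mu}\ \prod_{i=1}^l\Bigl(1+\frac{\mu_i}\kappa\Bigr)\,\|f_K^\mu\|^2.\tag{2.3}$$
The inequality $s\le e^{s-1}$ at $s=(1+\mu_i/\kappa)/(1+r_i)$ gives
$$1+\frac{\mu_i}\kappa\le(1+r_i)\,e^{-q_i}\,e^{\mu_i(1-q_i)/\kappa}.$$
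Replacing every $v_j$ with $j\le p$ by $B^{1/2}v_j$ multiplies $\|f_K^\mu\|^2$ by $\prod_ie^{\mu_i(1-q_i)/\kappa}$. Together with (2.1) this proves (2.2).

For the last statement take $N=k$. By the proof of Lemma 1.2,
$$P_k(A)=k^{-n}\sum_{s_1,\dots,s_n}\|(v_1\otimes e_{s_1})\cdots(v_n\otimes e_{s_n})\|^2.$$
Sum over $s_n$ first, using $\frac1k\sum_s\partial_{1s}x_{1s}=1+E_{11}/k$. This gives the analogue of (2.3) with $\kappa=k$, now as an equality. The rest of the argument is unchanged. $\square$

The numbers $r_i$ are still free. We will choose them so that the capacity (1.3) absorbs the stretching.

**Theorem 2.4.** *If $\varphi$ is $\ell$-alternating and $0<m\le\kappa_\ell-1$, then $d_\varphi(A)\le Q_m(A)$. Also $P_k(A)\le Q_{k-1}(A)$ for every integer $k\ge2$.*

*Proof.* Put $\kappa=m+1$. By homogeneity in each $v_i$, the first statement amounts to the following: if $Y=\sum v_iv_i^*<1$, then
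$$d_\varphi(v_1,\dots,v_n)\le\gamma_m^{\,n}\,\det(1-Y)^{-m}.\tag{2.4}$$
We use induction on $n$, the case $n=0$ being trivial. Keep the notation of Proposition 2.3. We may assume that $\det A_C>0$. Put
$$Y'=\sum_{j\le p}v_jv_j^*,\qquad R=Y'(1-Y')^{-1}\ge0.$$
Choose $\varepsilon_1,\dots,\varepsilon_l$ to be eigenvectors of the compression of $R$ to $E$. Let $r_1,\dots,r_l$ be the eigenvalues.

Let $x_i$ be the eigenvalue of $X=B-1$ on $\varepsilon_i$. Since $e^s-1\le s/(1-s)$ for $0\le s<1$, we have $x_i\le(1-q_i)/(m+q_i)$. As $r_i=q_i/(1-q_i)$, it follows that
$$x_ir_i\le\frac{q_i}{m+q_i}<1,\qquad(1-x_ir_i)^{-m}\le\Bigl(1+\frac{q_i}m\Bigr)^m\le e^{q_i}.\tag{2.5}$$

The operator $B^{1/2}Y'B^{1/2}$ has the same spectrum as $Y'^{1/2}BY'^{1/2}$, and
$$1-Y'^{1/2}BY'^{1/2}=(1-Y')^{1/2}\,\bigl(1-R^{1/2}XR^{1/2}\bigr)\,(1-Y')^{1/2}.$$
The spectrum of $R^{1/2}XR^{1/2}$ is that of $X^{1/2}RX^{1/2}$. It consists of the numbers $x_ir_i$ and of zeroes. By (2.5) we therefore have $B^{1/2}Y'B^{1/2}<1$ and
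$$\det(1-B^{1/2}Y'B^{1/2})^{-m}\le\det(1-Y')^{-m}\prod_{i=1}^le^{q_i}.$$
So the inductive assumption applies to $B^{1/2}v_1,\dots,B^{1/2}v_p$. Then (2.2) yields
$$d_\varphi(v_1,\dots,v_n)\le\det A_C\cdot\prod_{i=1}^l(1+r_i)\cdot\gamma_m^{\,p}\,\det(1-Y')^{-m}.\tag{2.6}$$

Let $\Gamma$ be the Gram matrix of the vectors $(1-Y')^{-1/2}v_j$ with $j\in C$. The condition $Y<1$ gives $\Gamma<1$. Since $(1-Y')^{-1}=1+R$, we have
$$\det\Gamma=\det A_C\prod_{i=1}^l(1+r_i),\qquad\det(1-Y)=\det(1-Y')\,\det(1-\Gamma).$$
Applying (1.2) to the eigenvalues of $\Gamma$, we get $\det\Gamma\le\gamma_m^{\,l}\det(1-\Gamma)^{-m}$. Substituting this into (2.6) proves (2.4).

For $P_k$ we run the same induction with $l=1$ and $m=k-1$. $\square$

Taking all $y_i=1/(m+1)$ in (1.3), we get a bound in terms of the spectrum alone. It is an equality for the identity matrix.

**Corollary 2.5.** *Let $\varphi$ and $m$ be as in Theorem 2.4. If the eigenvalues $\alpha_1,\dots,\alpha_n$ of $A$ are less than $m+1$, then*
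$$d_\varphi(A)\le\prod_{j=1}^n\Bigl(\frac m{m+1-\alpha_j}\Bigr)^m.$$

## §3. The lower bound and the dominance theorem

Fix an integer $k\ge3$. Let $\zeta,\zeta_1,\zeta_2,\dots$ be independent random vectors in $\mathbb C^k$ with the density
$$\frac{\|z\|^2}{k\,\pi^k}\,e^{-\|z\|^2}.\tag{3.1}$$
They are centred, and $\mathbb E\|\zeta\|^2=k+1$. The next lemma is proved by Lindeberg's method of replacing summands by Gaussian ones.

**Lemma 3.1.** *If $t_1,\dots,t_n\in\mathbb C$ and $\sum|t_j|^2=1$, then*
$$\mathbb E\log\|t_1\zeta_1+\dots+t_n\zeta_n\|^2\ \ge\ \mathbb E\log\|\zeta\|^2-\frac2{k^2}\,(1-|t_1|).$$

*Proof.* Put $L=\sum_{j=1}^k\partial^2/\partial z_j\partial\bar z_j$. For $s>0$ let $g_s(z)=(\pi s)^{-k}e^{-\|z\|^2/s}$. Then $g_s*g_{s'}=g_{s+s'}$ and
$$\partial_sg_s=Lg_s=\bigl(\|z\|^2/s^2-k/s\bigr)\,g_s.$$
So for $s=|t|^2>0$ the density of $t\zeta$ is $g_s+(s/k)\,\partial_sg_s$.

Let $F_s$ be the convolution of $g_s$ with $\log\|z\|^2$. We have
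$$L^2\log\|z\|^2=-(k-1)(k-2)\,\|z\|^{-4}\le0.$$
This holds in the sense of distributions, because in real dimension $2k\ge6$ the derivatives of $\log\|z\|^2$ of order at most four are locally integrable. Hence $F_s(x)$ is concave in $s$ for every $x\in\mathbb C^k$. A concave function lies below its tangents, so
$$\mathbb E\log\|x+t\zeta\|^2=F_s(x)+\frac sk\,\partial_sF_s(x)\ \ge\ F_{s(1+1/k)}(x),\qquad s=|t|^2.$$
Thus our expectation does not increase when $\zeta_2,\dots,\zeta_n$ are replaced, one after another, by independent vectors with the density $g_{1+1/k}$.

Now put $\tau=|t_1|$ and $\rho=\tau^2+(1-\tau^2)(1+1/k)=(k+1-\tau^2)/k$. Since $F_\rho(0)=F_1(0)+\log\rho$, the expectation after these replacements equals
$$F_\rho(0)+\frac{\tau^2}k\,\partial_\rho F_\rho(0)=F_1(0)+\log\frac{k+1-\tau^2}k+\frac{\tau^2}{k+1-\tau^2}\,.$$
At $\tau=1$ this is $\mathbb E\log\|\zeta\|^2$. Its derivative in $\tau$ is $2\tau^3/(k+1-\tau^2)^2$, which is at most $2/k^2$ on $[0,1]$. $\square$

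**Theorem 3.2.** *Let $k\ge3$ be an integer, and let the real number $m$ satisfy*
$$2k^2\,(m-k)\ge(m+1)^2.\tag{3.2}$$
*Then $Q_m(A)\le P_k(A)$ for every positive semidefinite matrix $A$.*

*Proof.* Note that (3.2) forces $m>k$. The function $Q_m$ is monotone and $P_k$ is continuous, so we may assume that $A$ is positive definite.

The domain in (1.3) is then bounded, and the function to be minimized tends to infinity at its boundary. So the infimum is attained. By rescaling the vectors $v_i$ we may assume that it is attained at $y_1=\dots=y_n=1/(m+1)$. Then $A<m+1$. The vanishing of the partial derivatives says that the positive definite matrix
$$\Sigma=m\,A\,(m+1-A)^{-1}$$
has all diagonal entries equal to one. Put
$$H=A^{-1}\Sigma=\frac{m+\Sigma}{m+1}\,,\qquad T=\Sigma^{1/2}.$$
Then $\operatorname{tr}H=n$, and each row of $T$ is a unit vector. Since $1-A/(m+1)=\frac m{m+1}H^{-1}$, the definition (1.3) gives
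$$Q_m(A)=(\det H)^m.\tag{3.3}$$

The matrix $Z$ in (1.1) has the density $\pi^{-nk}(\det A)^{-k}\exp(-\operatorname{tr}Z^*A^{-1}Z)$. Substitute $Z=T\,\Xi$ and use $TA^{-1}T=H$. Rewrite the resulting integral as an expectation in which the rows $\zeta_1,\dots,\zeta_n$ of $\Xi$ are independent with the density (3.1). We obtain
$$P_k(A)=(\det H)^k\ \mathbb E\Bigl[\,e^{-\operatorname{tr}\Xi^*(H-1)\Xi}\ \prod_{i=1}^n\frac{\|\sum_jT_{ij}\zeta_j\|^2}{\|\zeta_i\|^2}\,\Bigr].$$
Here $\mathbb E\operatorname{tr}\Xi^*(H-1)\Xi=(k+1)\operatorname{tr}(H-1)=0$. So the Jensen inequality and Lemma 3.1 give
$$\log P_k(A)\ \ge\ k\log\det H-\frac2{k^2}\sum_{i=1}^n(1-T_{ii}).\tag{3.4}$$

Let $s_1,\dots,s_n$ be the eigenvalues of $\Sigma$. Their sum is $n$, so
$$2\sum_i(1-T_{ii})=\sum_j(\sqrt{s_j}-1)^2.$$
Denote this number by $h$. Put $u_j=(s_j-1)/(m+1)$, so that $\sum u_j=0$. For $u>-1$ we have
$$u-\log(1+u)\ge\frac{u^2}{2\max(1,1+u)}\,.$$
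Also $\max(1,1+u_j)\le(\sqrt{s_j}+1)^2$. Therefore
$$-\log\det H=\sum_j\bigl(u_j-\log(1+u_j)\bigr)\ \ge\ \frac h{2(m+1)^2}\,.$$
Combining this with (3.3) and (3.4), we get
$$\log P_k(A)-\log Q_m(A)\ \ge\ \Bigl(\frac{m-k}{2(m+1)^2}-\frac1{k^2}\Bigr)\,h.$$
The right hand side is non-negative by (3.2). $\square$

The condition (3.2) holds for $m=k+1$ whenever $k\ge5$. It also holds for $(k,m)=(3,5)$ and $(4,6)$. Together with Theorem 2.4, this places the $k$-permanent between two neighbouring capacities, with no factor depending on $n$.

**Corollary 3.3.** *For every integer $k\ge5$ we have $Q_{k+1}(A)\le P_k(A)\le Q_{k-1}(A)$.*

Here is the main result of the article.

**Theorem 3.4.** *Let $k$ and $\ell$ be positive integers.*

*(a) If $\ell\ge25$ and $k\le\kappa_\ell-2$, then*
$$d_\varphi(A)\le P_k(A)\tag{3.5}$$
*for all $n$, all $\ell$-alternating functions $\varphi$ on $S_n$ and all positive semidefinite $A$. For $k=1$ and $k=3$ it is enough that $\ell\ge20$.*

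*(b) If $k>\kappa_\ell$, then (3.5) fails for some $\ell$-alternating $\varphi$ and some $A$ with $n=2\ell$.*

*Proof.* Since $(7/6)^{20}>21$ and $(8/7)^{25}>26$, we have $\kappa_{20}>6$ and $\kappa_{25}>7$. Take $m=k+1$ if $k\ge5$, take $m=6$ if $k=4$, and take $m=5$ if $k=3$. In each case $m\le\kappa_\ell-1$ and (3.2) holds. So Theorems 2.4 and 3.2 give
$$d_\varphi(A)\le Q_m(A)\le P_k(A).$$
The cases $k=1,2$ follow from the inequalities $P_3\le P_1$ and $P_4\le P_2$ of Lemma 1.2. This proves (a).

For (b) take $U=V=E=\mathbb C^\ell$ in §2. There is now a single minor $\Delta$ and a single tensor $\omega$. By Theorem 2.1,
$$\Delta(\partial)\,\Delta^r=r(r+1)\cdots(r+\ell-1)\,\Delta^{r-1}.$$
Hence
$$\|\Delta^r\|^2=r(r+1)\cdots(r+\ell-1)\,\|\Delta^{r-1}\|^2.\tag{3.6}$$
Let $\varphi$ correspond to $w=\omega\otimes\omega$, and put $v_i=v_{\ell+i}=\varepsilon_i$ for $i=1,\dots,\ell$. Then $f(v_1,\dots,v_{2\ell}\,|\,w)=\Delta^2/\ell!$. So $d_\varphi(A)=\ell+1$ by (2.1) and (3.6).

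Up to renumbering, $A$ is the direct sum of $\ell$ copies of $J_2$. Thus $P_k(A)=(1+1/k)^\ell$. This is less than $\ell+1$ exactly when $k>\kappa_\ell$. $\square$

The function used in (b) is the diagonal matrix element of the column tableau of shape $(2^\ell)$. So a single example of order $2\ell$ determines the threshold for all orders, up to an error of two.

By Proposition 1.3, Theorem 3.4 has the following consequences.

**Corollary 3.5.** *Let $\lambda$ be a partition of $n$, and put $\ell=\lfloor n/\lambda_1\rfloor$. If $\ell\ge25$ and $k\le\kappa_\ell-2$, then $\bar d_\lambda(A)\le P_k(A)$ for every positive semidefinite $A$.*

Since $1/(e^x-1)\ge1/x-1/2$ for $x>0$, it suffices here that $k\le\ell/\log(\ell+1)-5/2$. There is no condition on the number of rows. For diagrams with $\lambda_1=O(\sqrt n)$ we can take $k$ of order $\sqrt n/\log n$, whereas Lieb's inequality is the case $k=1$.

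**Corollary 3.6.** *Let $G$ and $\chi$ be as in Proposition 1.3(a), with $\ell\ge20$. Then*
$$\bar d_\chi(A)\le P_3(A)\le\operatorname{per}A.$$
*If $\ell\ge25$, then $\bar d_\chi(A)\le P_k(A)$ for all $k\le\kappa_\ell-2$.*

For instance, take the wreath product of $S_\ell$ with $S_r$, and the character given by the product of the signs on the blocks. If $A$ is divided into $\ell\times\ell$ blocks $A_{st}$, then Corollary 3.6 bounds $\operatorname{per}\,[\det A_{st}]$.

Two examples show the limits of these results. The first shows that Theorem 3.4(a) needs some lower bound on $\ell$, even for $k=1$. Take $\ell=2$ and $w=\omega\otimes\omega\otimes\omega$. As the three blocks of vectors take
$$\varepsilon_1,\ \varepsilon_2;\qquad(\varepsilon_1\pm\varepsilon_2)/\sqrt2;\qquad(\varepsilon_1\pm i\,\varepsilon_2)/\sqrt2.$$
By (3.6) we get $d_\varphi(A)=\|\Delta^3\|^2/8=18$. The product of the six vectors in $\mathrm S(V)$ is $(\varepsilon_1^5\varepsilon_2-\varepsilon_1\varepsilon_2^5)/4$, so $\operatorname{per}A=15$.

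For the second, let $\lambda=(a^\ell)$ with $a>\ell$, and let $A$ be the direct sum of $J_2$ and an identity matrix. The normalized character of a transposition is $(a-\ell)/(n-1)$. So $\bar d_\lambda(A)\le P_k(A)$ forces $k\le(a\ell-1)/(a-\ell)$, and this bound tends to $\ell$ as $a\to\infty$. Hence the range of $k$ in Corollary 3.5 is optimal up to a factor of order $\log\ell$.

By Theorem 3.4(b) this logarithm is necessary for $\ell$-alternating functions. We have not decided whether it is necessary for immanants. Nor does our method settle Lieb's conjecture for arbitrary subgroups. In particular, it does not reach Marcus's conjecture on $\operatorname{per}\,[\operatorname{per}A_{st}]$, where the blocks are symmetrized instead of alternated.
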